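\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\I}{\infty}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Leb}[2]{\lVert #1\rVert_{L^{#2}}}
\newcommand{\av}[2]{\lVert #1\rVert_{(#2)}}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}

\begin{document}
\title[Non-decaying solutions of planar Schr\"odinger-Poisson]
{Global existence of non-decaying solutions to the Schr\"odinger-Poisson system in the plane}
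\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive Schr\"odinger-Poisson system in the plane with a constant background. The data are smooth and bounded and have a bounded electric field. No decay, periodicity or smallness is assumed. We give a necessary and sufficient condition for a bounded solution to exist, and prove that the solution is then unique up to a change of frame, global in time, and of at most exponential growth. In particular, quasi-periodic data with finitely many arbitrary frequencies give global solutions. The potential, which may grow linearly in space, is recovered from a formula for its gradient and absorbed into a phase by a modified Madelung transform. The global bound combines a local energy estimate, an interaction Morawetz inequality and a normal form.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
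This article deals with the Cauchy problem
\begin{equation}\label{eq:SP}\tag{SP}
\left\{
\begin{aligned}
&i\d_t u+\frac12\Delta u=Pu,\quad (t,x)\in[0,\I)\times\R^2,\\
&-\Delta P=|u|^2-b,\\
&E:=-\nabla P\in L^\I,\quad P(t,0)=0,\\
&u(0,x)=u_0(x),\quad E(0,x)=E_0(x),
\end{aligned}
\right.
\end{equation}
where the background $b\ge0$ is a constant. We take $u_0$ bounded and sufficiently smooth, but we ask nothing of it at the spatial infinity. The mass and the energy are then infinite in general, even relative to a constant state. Our aim is to prove that \eqref{eq:SP} is nevertheless globally solvable.

For solutions of finite mass, the planar system was first treated under a neutrality condition \cite{AN,Zh}. Masaki \cite{Ma1} removed this condition and obtained local solutions in Sobolev spaces. Global solutions of finite energy are constructed in \cite{Ma2}. In dimensions three and higher, Alazard and Carles \cite{AC} solved the system locally in time for data which need not vanish at infinity.

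Much less is known about the global problem for nonlinear Schr\"odinger equations without decay. Perturbations of a homogeneous state with finite relative energy are treated in \cite{Ge,LS}, and a class of limit periodic data on the line in \cite{Oh}. The question for general bounded data was taken up by Dodson, Soffer and Spencer \cite{DSS}, who proved global existence on the lattice, and on the line for a regularized nonlinearity. Recently Kotani, Wang, Xu and Zhang \cite{KWXZ} settled the cubic equation on the line for smooth bounded data, by a spectral method which depends on its integrability. As far as we know, there is no such result in two or more dimensions for a local or a Coulomb nonlinearity, even for quasi-periodic data.

The first difficulty is to give a meaning to $P$. The Newtonian potential of $|u|^2-b$ diverges, and so may its gradient. Moreover $P$ can grow like $|x|$, so that two solutions with close data acquire phases which are far apart. We handle this with the idea of \cite{Ma1}: determine only $\nabla P$, recover $P$ by a line integral from the origin, and write
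\begin{equation}\label{eq:mMT}
u=ae^{i\phi}
\end{equation}
with a complex amplitude $a$ and an unbounded real phase $\phi$ of which only the gradient is estimated. This modified Madelung transform goes back to Grenier \cite{Gr}. As in \cite{Ma1}, uniqueness is proved by showing that every solution has this form. Two changes are needed. Our phase solves the linear equation $\d_t\phi=-S_1P$, where $S_1$ is a low frequency cutoff, and so it forms no caustics. Our formula for $\nabla P$ is dynamical. It comes from the balance of momentum and involves a kernel which decays like $|x|^{-3}$, in the manner of Serfati's identity for the Euler equation \cite{Se,Ke}.

The second and main difficulty is that waves of high frequency bring in energy from arbitrarily far away. Following the method of Fritz and Dobrushin for infinite particle systems \cite{FD} (see also \cite{CCMP,Ze}), we estimate the energy in discs of a large radius $R$. Such a disc holds energy of order $R^2$, and the estimate closes if the frequencies of $u$ remain well below $R$. After a normal form transformation, the square of the frequency grows at a rate governed by $\d_tP$. The energy bounds this rate only by $R^2$, up to logarithms, which is just not enough. We gain a power of $R$ from an interaction Morawetz inequality truncated at the intermediate distance $R^{1/4}$. The inequality in its untruncated form is due to \cite{CGT,PV}, and the sign of the Hartree term in it is discussed in \cite{GV}. The normal form is of the type introduced in \cite{Sh} and is related to the modified energies of \cite{PTV}.

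\smallbreak
We now fix notation. Let $\theta\in C_0^\I(\R^2)$ be radial and nonincreasing, with $\theta=1$ for $|x|\le1$ and $\theta=0$ for $|x|\ge2$. Then $\omega(x):=-x\cdot\nabla\theta(x)/(2\pi|x|^2)$ is a smooth probability density, and we put $\omega_r=r^{-2}\omega(\cdot/r)$. The letters $M,K$ denote numbers in $\{1,2,4,\dots\}$. We set $S_M=\theta(D/M)$, $\Pi_1=S_1$, and $\Pi_M=S_M-S_{M/2}$ for $M\ge2$. The spectrum of a function is the support of its Fourier transform. For $\ell\ge1$ let
\[
m_{\ell,x_0}(x)=\ell^{-1}\Jbr{(x-x_0)/\ell}^{-3},\qquad
\av f\ell=\sup_{x_0\in\R^2}\Leb{m_{\ell,x_0}f}2 .
\]
Uniformly in $\ell$, this norm is equivalent to $\sup_{x_0}\ell^{-1}\norm f_{L^2(B(x_0,\ell))}$. The space $Y^s$ is defined by the norm
\[
\norm f_{Y^s}=\sup_M M^s\av{\Pi_Mf}M .
\]
Thus frequency $M$ is averaged over the distance it travels in unit time. Let $C_b^k$ be the space of $C^k$ functions which are bounded together with their derivatives up to order $k$. Then $C_b^5\subset Y^5$, and $Y^s\subset C_b^2$ for $s>4$. Finally,
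\[
\sigma(t)=\frac{\sin(\sqrt b\,t)}{\sqrt b}\qquad(\sigma(t)=t\text{ if }b=0).
\]

Throughout the article $s>4$. We call $(u,P)$ a \emph{bounded solution} on $[0,T]$ if $u$, $\d_tu$, $\nabla u$, $\nabla^2u$, $P$, $\nabla P$ are continuous on $[0,T]\times\R^2$, \eqref{eq:SP} holds, and $\norm{u(t)}_{Y^s}+\Leb{E(t)}\I$ is bounded on $[0,T]$. Potentials and fields are real-valued.

\subsection{Main result 1}
The first theorem identifies the data for which \eqref{eq:SP} can be solved, and describes all the solutions.

\begin{theorem}\label{thm:main1}
Let $u_0\in Y^s$ and $E_0\in L^\I$ satisfy $\curl E_0=0$ and $\dv E_0=|u_0|^2-b$.
\begin{enumerate}
\item If \eqref{eq:SP} has a bounded solution on some $[0,T]$ with $T>0$, then there is a vector field $F_0$ such that
\begin{equation}\label{eq:F0}
F_0\in L^\I,\quad \curl F_0=0,\quad \dv F_0=-\dv\Im(\overline{u_0}\nabla u_0).
\end{equation}
\item Let $F_0$ satisfy \eqref{eq:F0}. Then there are $T>0$, depending only on $b$, $s$ and a bound for $\norm{u_0}_{Y^s}+\Leb{E_0}\I+\Leb{F_0}\I$, and a bounded solution on $[0,T]$ such that, for every $t$,
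\begin{equation}\label{eq:inf}
\lim_{r\to\I}\int_{\R^2}\omega_r\,\bigl(E(t)-\sigma'(t)E_0-\sigma(t)F_0\bigr)\,dx=0 .
\end{equation}
On any time interval there is at most one such solution.
\item Every bounded solution is turned into one satisfying \eqref{eq:inf} by a change of frame
\begin{equation}\label{eq:frame}
\begin{aligned}
\widetilde u(t,x)&=u(t,x+y(t))\,e^{-iy'(t)\cdot x-i\gamma(t)},\\
\widetilde P(t,x)&=P(t,x+y(t))-P(t,y(t))+y''(t)\cdot x,
\end{aligned}
\end{equation}
where $y\in C^2$, $y(0)=y'(0)=y''(0)=0$, and $\gamma=\int_0^t(\frac12|y'|^2-P(\tau,y))\,d\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
The field $F_0$ is the initial value of $\d_tE$. It is determined by \eqref{eq:F0} up to a constant vector. If $b=0$ and $E_0$, $F_0$ tend to zero at infinity, then \eqref{eq:inf} is an averaged form of the condition $\nabla P\to0$ imposed in \cite{Ma1}.
\end{remark}

\begin{remark}\label{rmk:examples}
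The following data satisfy all the hypotheses.
\begin{itemize}
\item $u_0=\sum_{k=1}^nc_ke^{i\xi_k\cdot x}$ with arbitrary distinct $\xi_k\in\R^2$, and $b=\sum|c_k|^2$. Here $E_0$ and $F_0$ are trigonometric polynomials.
\item $u_0=\sqrt b\,e^{i\Phi}$ for any real $\Phi$ with $\nabla\Phi\in C_b^\I$. Here $E_0=0$ and $F_0=-b\nabla\Phi$.
\item $u_0=(b+\dv E_0)^{1/2}$ for any curl-free $E_0\in C_b^\I$ with $\inf(b+\dv E_0)>0$. Here $F_0=0$.
\item Any of these plus a Schwartz function. The perturbation need not be neutral.
\end{itemize}
\end{remark}

\subsection{Main result 2}
The principal result is that these solutions never break down.

\begin{theorem}\label{thm:main2}
Let $u_0$, $E_0$ and $F_0$ be as in Theorem \ref{thm:main1}\,(2). Then the solution satisfying \eqref{eq:inf} exists for all $t\ge0$, and
\[
\norm{u(t)}_{Y^s}+\Leb{E(t)}\I+\Leb{\d_tE(t)}\I\le Ce^{Ct},
\]
where $C$ depends only on $b$, $s$ and a bound for $\norm{u_0}_{Y^s}+\Leb{E_0}\I+\Leb{F_0}\I$.
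\end{theorem}

\begin{corollary}\label{cor:ap}
Suppose in addition that $u_0$, $E_0$ and $F_0$ are almost periodic in the sense of Bohr. Then $|u(t)|^2$, $\Im(\overline u\nabla u)(t)$ and $E(t)$ are almost periodic for every $t\ge0$. Their frequencies lie in the group generated by those of the data.
\end{corollary}

\begin{remark}
Negative times follow by time reversal. If $u_0\in C_b^\I$, the theorem applies for all $s$, and so $u(t)\in C_b^\I$ for all $t$. We do not claim that $s>4$ or the exponential bound is optimal. The repulsive sign and the dimension are both used in the proof, and the cubic equation in the plane is not covered.
\end{remark}

\smallbreak
In Section \ref{sec:pre} we solve locally the system satisfied by the amplitude and the gradient of the phase. Theorem \ref{thm:main1} is deduced from this in Section \ref{sec:proof1}. Section \ref{sec:proof2} contains the proofs of Theorem \ref{thm:main2} and Corollary \ref{cor:ap}. The kernels $Z_M$, $W_r$ and the operator $\D=\nabla\Delta^{-1}\dv\dv$, which are used throughout, are described in Appendix \ref{sec:Poisson}.

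\section{Preliminary result}\label{sec:pre}
We begin with some properties of the norms. Covering discs by discs gives
\begin{equation}\label{eq:scales}
\av f{\ell'}\le C\av f\ell\le C\frac{\ell'}\ell\av f{\ell'}\qquad(1\le\ell\le\ell').
\end{equation}
The norm $\av\cdot\ell$ is translation invariant. Hence convolution with an integrable kernel is bounded in it, and
\begin{equation}\label{eq:comm}
\av{[\Pi_M,h]f}\ell\le CM^{-1}\Leb{\nabla h}\I\av f\ell .
\end{equation}
If $f$ has spectrum in $\{|\xi|\le4M\}$, then $f=S_{8M}f$. Since $m_{\ell,x_0}(x)\le C\Jbr{x-y}^3m_{\ell,x_0}(y)$, we obtain the Bernstein inequalities
\begin{equation}\label{eq:Bern}
\Leb{m_{\ell,x_0}\nabla f}2\le CM\Leb{m_{\ell,x_0}f}2,\qquad \Leb f\I\le CM\ell\av f\ell .
\end{equation}
It follows that $\nabla$ maps $Y^r$ to $Y^{r-1}$, that $Y^r\subset C_b^k$ for $r>k+2$, and that $Y^s\subset H^3_{\mathrm{loc}}$. Also $C_b^\I\subset Y^r$. For $r>2$ the space $Y^r$ is an algebra. Indeed, for $M\ge16$ we have $\Pi_M(S_{M/16}f\,S_{M/16}g)=0$, while by \eqref{eq:scales}
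\[
\av{(1-S_{M/16})f}M\le C\sum_{K\ge M/8}\max(1,K/M)\av{\Pi_Kf}K\le CM^{-r}\norm f_{Y^r}.
\]

\begin{lemma}\label{lem:L2}
Let $\ell\ge M$. Let $z(t)$ be bounded with spectrum in $\{|\xi|\le4M\}$, and suppose
\[
i\d_tz+\tfrac12(\nabla+iv)^2z=Vz+g,
\]
where $v$ and $V$ are real, $v(t)\in C_b^1$, and $|V|+|g|\le C\Jbr x$. Then, for $m=m_{\ell,x_0}$ and $c=C(1+\sup|v|)$,
\[
\Leb{mz(t)}2\le e^{ct}\Leb{mz(0)}2+\int_0^te^{c(t-\tau)}\Leb{mg(\tau)}2\,d\tau .
\]
\end{lemma}
\begin{proof}
We have
\[
\frac d{dt}\Leb{mz}2^2=\int\nabla(m^2)\cdot\Im\bigl(\overline z(\nabla+iv)z\bigr)+2\int m^2\Im(\overline zg).
\]
By $|\nabla m|\le3m/\ell$ and \eqref{eq:Bern}, the first integral is at most $2c\Leb{mz}2^2$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $v\in C([0,T];L^\I)$ be real with spectrum in $\{|\xi|\le2\}$, and let $r>3$. If $a,g\in L^\I((0,T);Y^r)$ satisfy $i\d_ta+\frac12(\nabla+iv)^2a=g$, then
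\begin{equation}\label{eq:lin}
\norm{a(t)}_{Y^r}\le e^{Ct}\Bigl(\norm{a(0)}_{Y^r}+\int_0^t\norm g_{Y^r}\,d\tau\Bigr),
\end{equation}
where $C$ depends on $r$ and $\sup|v|$. For $r=s$, such a solution exists for any given $a(0)$ and $g$.
\end{lemma}
\begin{proof}
The coefficients of $\frac12(\nabla+iv)^2-\frac12\Delta=iv\cdot\nabla+\frac i2\dv v-\frac12|v|^2$ are bounded and have spectrum in $\{|\xi|\le4\}$. So the commutator of this operator with $\Pi_M$ involves only the pieces $\Pi_Ka$ with $K$ comparable to $M$. By \eqref{eq:scales}--\eqref{eq:Bern} its $\av\cdot M$ norm is at most $CM^{-r}\norm a_{Y^r}$. Lemma \ref{lem:L2} for $z=\Pi_Ma$, $\ell=M$, and Gronwall's lemma give \eqref{eq:lin}.

For existence, apply $f\mapsto S_n(\theta(\cdot/n)f)$ to $a(0)$ and $g$. This map is bounded on $Y^s$ uniformly in $n$ and takes values in $H^\I$. The resulting problems have solutions in $C([0,T];H^\I)$ by the usual energy method. They obey \eqref{eq:lin} uniformly, and a subsequence converges locally uniformly to a solution.
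\end{proof}

We now come to the system for the amplitude. Write $Z=Z_1$, and let $\mathrm{Id}$ be the identity matrix. Consider
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
&i\d_ta+\tfrac12(\nabla+iv)^2a=(Z*|a|^2)\,a,\qquad a(0)=a_0,\\
&v(t)=\int_0^tG(\tau)\,d\tau,\\
&G(t)=\sigma'(t)G_0+\sigma(t)G_1+\int_0^t\sigma(t-\tau)S_1\D\Sigma(\tau)\,d\tau,
\end{aligned}
\right.
\end{equation}
where $E=G-\nabla Z*|a|^2$ and
\begin{equation}\label{eq:Sigma}
\Sigma=\Re\bigl(\overline{(\nabla+iv)a}\otimes(\nabla+iv)a\bigr)-\tfrac14\Delta|a|^2\,\mathrm{Id}-E\otimes E+\tfrac12|E|^2\,\mathrm{Id}.
\end{equation}

\begin{theorem}\label{thm:base}
Let $a_0\in Y^s$, and let $G_0,G_1$ be real, bounded, curl-free fields with spectrum in $\{|\xi|\le2\}$. Then \eqref{eq:S} has a solution $(a,G)\in L^\I((0,T);Y^s\times L^\I)$, with $T>0$ depending only on $b$, $s$ and a bound for the norms of the data. Every solution in this class satisfies
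\[
a\in C([0,T];C_b^2)\cap C^1([0,T];L^\I),\qquad G\in C^2([0,T];L^\I).
\]
For two such solutions on any interval $[0,T]$,
\begin{multline}\label{eq:diff}
\sup_{[0,T]}\bigl(\norm{a-\widetilde a}_{Y^{s-1}}+\Leb{G-\widetilde G}\I\bigr)\\
\le C\bigl(\norm{a_0-\widetilde a_0}_{Y^{s-1}}+\Leb{G_0-\widetilde G_0}\I+\Leb{G_1-\widetilde G_1}\I\bigr),
\end{multline}
where $C$ depends on $b$, $s$, $T$ and the norms of the two solutions.
\end{theorem}
\begin{proof}
Let $D_0=\norm{a_0}_{Y^s}+\Leb{G_0}\I+\Leb{G_1}\I$. Consider the pairs $(a,G)\in C([0,T];Y^{s-1}\times L^\I)$ such that $G$ is real and curl-free with spectrum in $\{|\xi|\le2\}$, and $\norm{a(t)}_{Y^s}+\Leb{G(t)}\I\le2D_0+1$. They form a complete metric space for the norm of $C([0,T];Y^{s-1}\times L^\I)$. Given such a pair, we compute $v$ and the right hand sides of \eqref{eq:S} from it, and solve for a new pair $(a^+,G^+)$ by Lemma \ref{lem:lin}.

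Recall that $Z,\nabla Z\in L^1$, that $Y^s$ and $Y^{s-1}$ are algebras, and that $Y^{s-1}\subset C_b^1$. Together with \eqref{eq:DS1}, this shows that $((Z*|a|^2)a,\,S_1\D\Sigma)$ is bounded in $Y^s\times L^\I$. It also shows that this pair is Lipschitz, with values in $Y^{s-1}\times L^\I$, as a function of $(a,v,G)\in Y^{s-1}\times L^\I\times L^\I$ on our set. The equation for $a^+-\widetilde a^+$ has the further source term
\[
\tfrac12\bigl((\nabla+i\widetilde v)^2-(\nabla+iv)^2\bigr)\widetilde a^+,
\]
whose $Y^{s-1}$ norm is at most $C\Leb{v-\widetilde v}\I\norm{\widetilde a^+}_{Y^s}$.

The equation bounds $\d_ta^+$ in $Y^{s-2}$. By interpolation, $a^+$ is continuous with values in $Y^r$ for all $r<s$. Hence, by \eqref{eq:lin} with $r=s$ and $r=s-1$, our map is a contraction of the set into itself when $T$ is small. The same interpolation gives the stated regularity of any solution. The same difference estimates and Gronwall's lemma give \eqref{eq:diff}.
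\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}
Put $\rho=|u|^2$ and $j=\Im(\overline u\nabla u)$. The Schr\"odinger equation alone implies
\begin{equation}\label{eq:laws}
\d_t\rho+\dv j=0,\qquad
\d_tj+\dv\Re(\nabla\overline u\otimes\nabla u)-\tfrac14\nabla\Delta\rho=\rho E .
\end{equation}
Define $\Sigma$ by \eqref{eq:Sigma} with $(a,v)$ replaced by $(u,0)$. The two definitions agree when $u=ae^{i\phi}$ and $v=\nabla\phi$. Let $d=\dv E-(\rho-b)$ be the defect in the Poisson equation. Since $E$ is curl-free,
\[
\rho E=bE+\dv\bigl(E\otimes E-\tfrac12|E|^2\,\mathrm{Id}\bigr)-dE,
\]
and therefore
\begin{equation}\label{eq:rhott}
\d_t^2\rho+b\dv E=\dv\dv\Sigma+\dv(dE).
\end{equation}

\subsection{Existence}
Let $(a,G)$ solve \eqref{eq:S} with the data $(u_0,S_1E_0,S_1F_0)$. Define
\begin{equation}\label{eq:recover}
\begin{gathered}
p(t,x)=-\int_0^1x\cdot G(t,\lambda x)\,d\lambda-(Z*|a|^2)(t,0),\\
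P=p+Z*|a|^2,\qquad \phi=-\int_0^tp\,d\tau,\qquad u=ae^{i\phi}.
\end{gathered}
\end{equation}
Then $\nabla p=-G$, $\nabla\phi=v$, $-\nabla P=E$ and $P(t,0)=0$, and $u$ solves $i\d_tu+\frac12\Delta u=Pu$. Although $\phi$ is unbounded, $e^{i\phi}$ is bounded in $C_b^\I$. Hence $u$ is bounded in $Y^s$. By \eqref{eq:Z}, $E(0)=E_0$.

It remains to check the Poisson equation and \eqref{eq:inf}. We have $\dv E=\dv G+(1-S_1)\rho$, so that $d=\dv G-S_1\rho+b$. By \eqref{eq:S},
\[
\d_t^2\dv G+b\dv G=S_1\dv\dv\Sigma .
\]
We subtract $S_1$ applied to \eqref{eq:rhott} and use $S_1\dv E=S_1d+\dv G-d$. This gives
\[
\d_t^2d=b(S_1d-d)-S_1\dv(dE).
\]
This is a linear ordinary differential equation in $L^\I$. The hypotheses on $E_0$ and $F_0$ say that $d(0)=\d_td(0)=0$. Hence $d\equiv0$.

For bounded $f$ we have $\Leb{\omega_r*(1-S_1)f}\I\le Cr^{-1}\Leb f\I$. So \eqref{eq:inf} follows from the last line of \eqref{eq:S} and \eqref{eq:Dr}.

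\subsection{The formula for the field}
Let $(u,P)$ be any bounded solution, and set
\[
H(t)=E(t)-\sigma'(t)E_0-\int_0^t\sigma(t-\tau)\D\Sigma(\tau)\,d\tau .
\]
Then $\curl H=0$, and $\zeta*H(t)$ is bounded for each Schwartz function $\zeta$. By \eqref{eq:rhott} with $d=0$ we have $(\d_t^2+b)\dv E=\dv\dv\Sigma$. Also $\d_t\dv E(0)=-\dv j(0)$. Therefore
\[
\dv H(t)=-\sigma(t)\dv j(0).
\]
Choose $t_0$ with $\sigma(t_0)\ne0$ and let $F_0=H(t_0)/\sigma(t_0)$. Then $S_1F_0$ is bounded, and so is $(1-S_1)F_0=\nabla Z*\dv j(0)$, by \eqref{eq:Z}. This proves (1).

Now let $F_0$ be any field satisfying \eqref{eq:F0}. Then $H(t)-\sigma(t)F_0$ has zero curl and zero divergence. By Liouville's theorem, applied after mollification, it is a constant vector $\kappa(t)$. Thus
\begin{equation}\label{eq:formula}
E(t)=\sigma'(t)E_0+\sigma(t)F_0+\int_0^t\sigma(t-\tau)\D\Sigma(\tau)\,d\tau+\kappa(t),
\end{equation}
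where $\kappa$ is continuous and $\kappa(0)=0$. By \eqref{eq:Dr}, the limit in \eqref{eq:inf} exists and equals $\kappa(t)$.

\subsection{Uniqueness}
Suppose that \eqref{eq:inf} holds, that is, $\kappa=0$. Put
\[
G=S_1E,\qquad p=S_1P,\qquad \phi=-\int_0^tp\,d\tau,\qquad a=ue^{-i\phi}.
\]
By \eqref{eq:Z}, $P-p=Z*|a|^2$. By \eqref{eq:formula}, $(a,G)$ then solves \eqref{eq:S} in the class of Theorem \ref{thm:base}, and $(u,P)$ is given by \eqref{eq:recover}. So \eqref{eq:diff} gives uniqueness, and (2) is proved.

For general $\kappa$, take $y''=\kappa$ in \eqref{eq:frame}. A direct computation shows that $(\widetilde u,\widetilde P)$ is a bounded solution with the same data, and its field is $E(t,x+y)-\kappa(t)$. Since $\Leb{\omega_r(\cdot-y)-\omega_r}1\to0$ as $r\to\I$, it satisfies \eqref{eq:inf}. This proves (3). \qed

\begin{remark}\label{rmk:restart}
For a solution satisfying \eqref{eq:inf}, the field $F:=\d_tE=\d_tG+\nabla Z*\dv j$ is bounded and curl-free, and $\dv F=-\dv j$. So Theorem \ref{thm:main1} can be applied again at any time $t_0$ with the data $(u,E,F)(t_0)$. The extended solution still satisfies $\d_t^2G+bG=S_1\D\Sigma$, and hence \eqref{eq:inf}. Consequently the solution continues as long as $\norm u_{Y^s}+\Leb E\I+\Leb F\I$ stays bounded. Moreover $|\nabla^ku|=|(\nabla+iv)^ka|$ is continuous in $t$ with values in $L^\I$ for $k\le2$.
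\end{remark}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}
Fix $T\ge1$ and $A\ge e^T$. In this section $C$ denotes constants which depend only on $b$, $s$ and the bound for the data. We write $X\lesssim Y$ for $X\le CA^CY$. In particular, factors $T$ and $e^{CT}$ are absorbed in $\lesssim$. Let $R$ be a power of $2^{100}$, and put
\[
L=R^{1/4},\qquad N=R^{49/50},\qquad \E(t)=\av{\nabla u(t)}R^2+\av{E(t)}R^2 .
\]
By ``$R$ is large'' we mean that $R\ge CA^C$ for a suitable $C$. In Sections \ref{ss:fixed}--\ref{ss:energy} we assume that the solution exists on $[0,T']$, where $T'\le T$, and satisfies there
\begin{equation}\label{eq:boot}
\E(t)\le A,\qquad \Leb{\nabla u(t)}\I\le R^2,\qquad \av{\nabla^2u(t)}R\le R .
\end{equation}
We shall improve all three bounds. We write $\chi=\theta((\cdot-x_0)/R)$. Every estimate is uniform in $x_0\in\R^2$.

\subsection{Bounds at a fixed time}\label{ss:fixed}
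Testing $\rho=b+\dv E$ against $\theta((\cdot-x)/r)$, we find
\begin{equation}\label{eq:mass}
\int_{B(x,r)}\rho\le C\bigl(r^2+\norm E_{L^2(B(x,2r))}\bigr)\qquad(r>0).
\end{equation}

\begin{lemma}\label{lem:static}
For all $t\in[0,T']$ and $x\in\R^2$,
\begin{gather}
\av uR\lesssim1,\qquad \int_{B(x,8L)}\rho\lesssim R,\qquad
\norm\rho_{L^2\cap L^4(B(x,2R))}\lesssim R^2,\label{eq:st1}\\
\int_{|y|\le2L}\frac{\rho(x-y)}{|y|}\,dy\lesssim R^{5/3},\qquad
\Leb{W_L*\rho}\I\lesssim R\log R,\label{eq:st2}\\
\Leb{\omega_L*E}\I\lesssim R^{3/4},\qquad \Leb E\I\lesssim R^{5/3}.\label{eq:st3}
\end{gather}
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{eq:mass}. Hence $\norm{\chi u}_{H^1}\lesssim R$, and the third follows from $H^1\subset L^4\cap L^8$.

Split the integral in \eqref{eq:st2} at $|y|=r$. By \eqref{eq:st1} and H\"older's inequality it is $\lesssim R/r+r^{1/2}R^2$, and we take $r=R^{-2/3}$. For $W_L*\rho$ we split in the same way at $|y|=1/R$ and use $0\le W_L\le\log_+(2L/|y|)$.

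Finally, $\Leb{\omega_L}2\le C/L$ gives the first bound in \eqref{eq:st3}. The second follows from it, \eqref{eq:st2} and \eqref{eq:W}.
\end{proof}

\subsection{A space-time estimate}
\begin{lemma}\label{lem:Mor}
The function $f=|\chi u|^2$ satisfies
\[
\int_0^{T'}\Leb{|D|^{1/2}f}2^2\,dt\lesssim R^{11/4}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1}. The function $w=\chi u$ solves $i\d_tw+\frac12\Delta w=Pw+g$, where $g=\nabla\chi\cdot\nabla u+\frac12(\Delta\chi)u$. We have $\norm w_{H^1}\lesssim R$ and $\Leb g2\lesssim1$. With $J=\Im(\overline w\nabla w)$,
\begin{align*}
\d_tf&=-\dv J+2\Im(\overline wg),\\
\d_tJ&=-\dv\Re(\nabla\overline w\otimes\nabla w)+\tfrac14\nabla\Delta f+fE+2\Re(\overline g\nabla w)-\nabla\Re(\overline wg).
\end{align*}
Let $q(x)=|x|\theta(x/L)$. It is supported in $\{|x|\le2L\}$, we have $|\nabla q|\le C$ and $|\nabla^2q|\le C/|x|$, and $q+C|x|^2/L$ is convex. Define
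\[
\mathcal M(t)=\iint\nabla q(x-y)\cdot J(x)f(y)\,dx\,dy,\qquad
\Xi=w(y)\nabla w(x)-w(x)\nabla w(y).
\]
From $\overline w\nabla w=\frac12\nabla f+iJ$ and the evenness of $q$ we get
\begin{multline*}
\frac12\iint\nabla^2q(x-y):\Re(\overline\Xi\otimes\Xi)
=\iint\nabla^2q(x-y):\Bigl[\Re(\nabla\overline w\otimes\nabla w)(x)f(y)\\
-J(x)\otimes J(y)-\tfrac14\nabla f(x)\otimes\nabla f(y)\Bigr].
\end{multline*}
Integration by parts therefore gives $\mathcal M'=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac12\iint\Delta q(x-y)\,\nabla f(x)\cdot\nabla f(y),\\
I_2&=\frac12\iint\nabla^2q(x-y):\Re(\overline\Xi\otimes\Xi),\\
I_3&=\iint\nabla q(x-y)\cdot E(x)f(x)f(y),
\end{align*}
and $I_4$ collects the three terms which contain $g$.

{\bf Step 2}. Tile the plane by squares $Q$ of side $L$ with centers $x_Q$, and keep those which meet $B(x_0,2R)$. There are at most $CR^2/L^2$ of them. Let
\[
\mu_Q=L^2+\norm E_{L^2(B(x_Q,16L))} .
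\]
By \eqref{eq:mass}, the mass in $B(x_Q,8L)$ is at most $C\mu_Q$. The norms of $E$ which appear here are $\lesssim R$, and the sum of their squares is $\lesssim R^2$. Hence
\begin{equation}\label{eq:cubes}
\sum_Q\mu_Q^3\lesssim R^2L^4+R^3\lesssim R^3 .
\end{equation}
In particular,
\[
|\mathcal M|\le C\sum_Q\mu_Q^{3/2}\norm{\nabla w}_{L^2(B(x_Q,3L))}\lesssim R^{5/2}.
\]

{\bf Step 3}. We bound the $I_k$ from below. We have $\Delta q=|x|^{-1}-\eta$, where $\eta$ is smooth and $|\Delta\eta|\le CL^{-3}\Jbr{x/L}^{-3}$. By \eqref{eq:st1},
\[
\Bigl|I_1-\pi\Leb{|D|^{1/2}f}2^2\Bigr|\le\frac12\iint|\Delta\eta(x-y)|f(x)f(y)\lesssim R^3/L^3 .
\]
Since $\nabla^2q\ge-C/L$,
\[
-I_2\le\frac CL\iint_{|x-y|\le2L}|\nabla w(x)|^2f(y)\lesssim R^3/L .
\]
By \eqref{eq:st1} and \eqref{eq:st2} we have
\[
|\nabla q|*f\lesssim R,\qquad |\Delta q|*f\lesssim R^{5/3},\qquad |\nabla q|*|J|\lesssim R^{3/2}.
\]
Therefore
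\[
|I_4|\lesssim R\Leb g2\Leb{\nabla w}2+(R^{5/3}+R^{3/2})\Leb g2\Leb w2\lesssim R^{8/3}.
\]

In $I_3$ we insert $E=\omega_L*E+k_L*\rho$ from \eqref{eq:W}. On $B(x_Q,3L)$ we have $|\omega_L*E|\le C\mu_Q/L$. So the first part contributes at most $CL^{-1}\sum\mu_Q^3$ in absolute value. As $k_L$ is odd, the second part equals
\begin{multline*}
\frac12\iiint\rho(x)\rho(z)f(y)\,k_L(x-z)\cdot\Bigl[\chi(x)^2\bigl(\nabla q(x-y)-\nabla q(z-y)\bigr)\\
+\bigl(\chi(x)^2-\chi(z)^2\bigr)\nabla q(z-y)\Bigr]\,dx\,dy\,dz .
\end{multline*}
The vector $k_L(x-z)$ is a nonnegative multiple of $x-z$, of length at most $1/|x-z|$. By the convexity of $q+C|x|^2/L$, its scalar product with the bracket is at least $-C/L-C/R$. This product vanishes unless $x,z\in B(y,4L)$. So the second part is at least $-CL^{-1}\sum\mu_Q^3$. By \eqref{eq:cubes}, $-I_3\lesssim R^3/L$.

Altogether $\pi\Leb{|D|^{1/2}f}2^2-\mathcal M'\lesssim R^{11/4}$. We integrate in time and use Step 2.
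\end{proof}

For functions on $[0,T']\times\R^2$ we introduce the translation invariant norms
\[
[h]_{\ell,p}=\sup_{x_0}\Bigl(\int_0^{T'}\sup_{B(x_0,\ell)}|h(t)|^p\,dt\Bigr)^{1/p},\qquad
\NN_\ell(g)=\sup_{x_0}\int_0^{T'}\Leb{m_{\ell,x_0}g(t)}2\,dt .
\]
The supremum in $x_0$ is taken after the time integral. Covering by discs, we see that for $\ell\ge R$
\begin{equation}\label{eq:norms}
[h]_{\ell,p}^p\le C(\ell/R)^2[h]_{R,p}^p,\qquad
\NN_\ell(hg)\le C[h]_{\ell,1}\sup_t\av{g(t)}\ell .
\end{equation}

\begin{lemma}\label{lem:sup}
We have
\[
[u]_{R,2}^2\lesssim R^{19/10},\qquad [\d_t(W_L*\rho)]_{R,1}\lesssim R^{39/20}\log R .
\]
\end{lemma}
\begin{proof}
Let $w$ and $f$ be as above. By \eqref{eq:boot} and \eqref{eq:st1}, $\Leb u\I\lesssim R^2$, and so $\Leb{\nabla w}\I\lesssim R^2$. Splitting $f$ at the frequency $\Lambda=R^{21/20}$, we get
\[
\Leb f\I\le C\Lambda^{1/2}\Leb{|D|^{1/2}f}2+C\Lambda^{-1}\Leb f\I^{1/2}\Leb{\nabla w}\I .
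\]
Hence $\Leb f\I\lesssim\Lambda^{1/2}\Leb{|D|^{1/2}f}2+\Lambda^{-2}R^4$. By Lemma \ref{lem:Mor}, the time integral of each term on the right is $\lesssim R^{19/10}$. This proves the first bound.

Next, $\d_t(W_L*\rho)=-W_L*\dv j$. We split the integral below at $|y|=1/R$ and use \eqref{eq:boot}:
\begin{align*}
|\d_t(W_L*\rho)(x)|&\le C\int_{|y|\le2L}\frac{|u||\nabla u|(x-y)}{|y|}\,dy\\
&\le C\sup_{B(x,2L)}|u|\,\Bigl(R^{-1}\Leb{\nabla u}\I+(\log R)^{1/2}\norm{\nabla u}_{L^2(B(x,2L))}\Bigr)\\
&\lesssim R\log R\sup_{B(x,2L)}|u| .
\end{align*}
The second bound now follows from the first.
\end{proof}

\subsection{High frequencies}
Put $\ell_M=\max(R,M)$ and $\alpha_M=\sup_{t\le T'}\av{\Pi_Mu(t)}{\ell_M}$.

\begin{lemma}\label{lem:high}
If $R$ is large, then $\alpha_M\lesssim N^{-1}(N/M)^s$ for all $M\ge N$, and
\begin{equation}\label{eq:improved}
\Leb{\nabla u(t)}\I\lesssim NR,\qquad \av{\nabla^2u(t)}R\lesssim N .
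\end{equation}
\end{lemma}
\begin{proof}
The number $\Gamma=\sup_{M\ge N/64}(M/N)^s\alpha_M$ is finite, because $u$ is bounded in $Y^s$. For $N/64\le M<N$ we have $\alpha_M\le CM^{-1}\sup_t\av{\nabla u}R\lesssim N^{-1}$.

Fix $M\ge N$. Write $\ell=\ell_M$, $u^\flat=S_{M/128}u$ and $u^\sharp=u-u^\flat$. By \eqref{eq:scales},
\begin{equation}\label{eq:usharp}
\sup_t\av{u^\sharp}\ell\le C\sum_{K\ge M/64}\max(1,K/M)\,\alpha_K\le C(N/M)^s\Gamma .
\end{equation}
Set
\[
V=S_{M/16}P,\qquad U=S_{M/16}(W_L*\rho),\qquad V^\sharp=P-V .
\]
By \eqref{eq:W}, $\nabla(V-U)=-S_{M/16}(\omega_L*E)$. Lemmas \ref{lem:static} and \ref{lem:sup} and \eqref{eq:norms} give
\begin{equation}\label{eq:UV}
\begin{gathered}
\Leb U\I\lesssim R\log R,\qquad \Leb{\nabla V}\I\lesssim R^{5/3},\qquad \Leb{\nabla(V-U)}\I\lesssim R^{3/4},\\
M^{-2}[\d_tU]_{\ell,1}\lesssim N^{-2}R^{39/20}\log R,\qquad M^{-2}[u]_{\ell,2}^2\lesssim N^{-2}R^{19/10}.
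\end{gathered}
\end{equation}
In the second line we used $\ell/(RM)\le1/N$.

{\bf Step 1}. The commutator $[\Pi_M,U]$ is too large to be estimated directly, so we remove it. Write $\Pi_M=\psi(|D|^2/M^2)$, where $\psi$ is smooth and supported in $[1/4,4]$. Let $B(h)g$ be the bilinear Fourier multiplier with symbol
\[
\frac2{M^2}\,\theta\Bigl(\frac{8\eta}M\Bigr)\int_0^1\psi'\Bigl(\frac{\lambda|\xi+\eta|^2+(1-\lambda)|\xi|^2}{M^2}\Bigr)\,d\lambda ,
\]
where $\eta$ is the frequency of $h$ and $\xi$ that of $g$. The symbol is smooth and supported in $\{|\eta|\le M/4,\ M/4\le|\xi|\le9M/4\}$. Hence, for a Schwartz function $\beta$ independent of $M$,
\begin{equation}\label{eq:B}
B(h)g(x)=M^{-2}\iint\beta(y,y')\,h(x-y/M)\,g(x-y'/M)\,dy\,dy' .
\end{equation}
Write $B=B(U)$ and $H_0=-\frac12\Delta$. The spectrum of $U$ lies in $\{|\eta|\le M/8\}$. There, the product of the symbol with $\frac12(|\xi+\eta|^2-|\xi|^2)$ equals $\psi(|\xi+\eta|^2/M^2)-\psi(|\xi|^2/M^2)$. That is,
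\[
[H_0,B]=[\Pi_M,U].
\]
Since $i\d_tu=(H_0+V)u+V^\sharp u$, the function $z=\Pi_Mu+Bu$ satisfies
\begin{equation}\label{eq:z}
(i\d_t-H_0-V)z=[\Pi_M,V-U]u^\sharp+[B,V]u^\sharp+iB(\d_tU)u^\sharp+(\Pi_M+B)(V^\sharp u).
\end{equation}
We could replace $u$ by $u^\sharp$ in three terms because $u^\flat$, $Vu^\flat$ and $Uu^\flat$ have spectrum in $\{|\xi|<M/4\}$. For the same reason $Bu=Bu^\sharp$. The spectrum of $z$ lies in $\{|\xi|\le4M\}$.

{\bf Step 2}. Let $X=(N/M)^s\Gamma$. From \eqref{eq:comm}, \eqref{eq:norms} and \eqref{eq:usharp}--\eqref{eq:B} we obtain
\begin{align*}
\sup_t\av{Bu}\ell&\lesssim N^{-2}R(\log R)\,X,\\
\NN_\ell([\Pi_M,V-U]u^\sharp)&\lesssim N^{-1}R^{3/4}X,\\
\NN_\ell([B,V]u^\sharp)&\lesssim N^{-3}R^{8/3}(\log R)\,X,\\
\NN_\ell(B(\d_tU)u^\sharp)&\lesssim N^{-2}R^{39/20}(\log R)\,X .
\end{align*}
For the third line, note that $[B,V]$ is given by \eqref{eq:B} with the extra factor $V(x-y'/M)-V(x)$.

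We turn to the last term of \eqref{eq:z}. By \eqref{eq:Z}, $V^\sharp=Z_{M/16}*\rho$, and $Z_{M/16}*|u^\flat|^2=0$. Thus
\[
|V^\sharp u|(x)\le\int|Z_{M/16}(y)|\,|u(x)|\,\bigl((|u|+|u^\flat|)|u^\sharp|\bigr)(x-y)\,dy .
\]
We have $\Leb{Z_{M/16}}1\le CM^{-2}$ and $[u^\flat]_{\ell,2}\le C[u]_{\ell,2}$. The operator $\Pi_M+B$ is bounded for $\NN_\ell$ with norm $\lesssim1$. So \eqref{eq:norms} and the Cauchy-Schwarz inequality in time give
\[
\NN_\ell\bigl((\Pi_M+B)(V^\sharp u)\bigr)\lesssim M^{-2}[u]_{\ell,2}^2X\lesssim N^{-2}R^{19/10}X .
\]
Since $N^2=R^{49/25}$, each of the five coefficients of $X$ is at most $CR^{-1/200}$.

{\bf Step 3}. We apply Lemma \ref{lem:L2} to \eqref{eq:z} with $v=0$. As $\av{\Pi_Mu_0}\ell\le CM^{-s}$, we find
\[
\alpha_M\lesssim M^{-s}+R^{-1/200}(N/M)^s\Gamma\qquad(M\ge N).
\]
Hence $\Gamma\lesssim N^{-1}+R^{-1/200}\Gamma$, and so $\Gamma\lesssim N^{-1}$ if $R$ is large.

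Finally, $\ell_M\le RM/N$ for $M\ge N$. By \eqref{eq:scales} and \eqref{eq:Bern},
\begin{align*}
\Leb{\nabla u}\I&\le CNR\av{\nabla u}R+C\sum_{M>N}M^2\ell_M\alpha_M\lesssim NR\sum_{M\ge N}(N/M)^{s-3},\\
\av{\nabla^2u}R&\le CN\av{\nabla u}R+C\sum_{M>N}M^2\frac{\ell_M}R\alpha_M\lesssim N\sum_{M\ge N}(N/M)^{s-3}.
\end{align*}
This proves \eqref{eq:improved}.
\end{proof}

\subsection{The local energy}\label{ss:energy}
In the next lemma it is essential that the constant is independent of $A$.

\begin{lemma}\label{lem:energy}
There is $C_1\ge1$, depending only on $b$, $s$ and the bound for the data, such that $\E(t)\le C_1e^{C_1t}$ on $[0,T']$ if $R$ is large.
\end{lemma}
\begin{proof}
With $F=\d_tE$, we have
\begin{equation}\label{eq:en}
\frac d{dt}\frac12\int\chi\bigl(|\nabla u|^2+|E|^2\bigr)
=\frac12\sum_k\int\nabla\chi\cdot\Im(\d_k\overline u\,\nabla\d_ku)+\int\chi E\cdot(j+F).
\end{equation}
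By the last bound in \eqref{eq:boot}, the first term on the right is at most $CR^2\E^{1/2}$.

Let $\overline P$ be the mean of $P$ over $B(x_0,2R)$, and put $h=(P-\overline P)\nabla\chi$. Since $j+F$ is divergence-free, the last integral in \eqref{eq:en} equals $\int h\cdot(j+F)$. By \eqref{eq:Wfield}, $F=\omega_R*F-k_R*\dv j$. The operator $k_R*\dv$ is symmetric, so
\begin{equation}\label{eq:split}
\int\chi E\cdot(j+F)=\int h\cdot(\omega_R*F)+\int\widetilde h\cdot j,\qquad \widetilde h=h-k_R*\dv h .
\end{equation}
Poincar\'e's inequality and \eqref{eq:st1} give
\[
\Leb h2\le CR\,\E^{1/2},\qquad \Leb{\nabla h}2\le C\E^{1/2},\qquad \Leb{\Delta h}2\lesssim R .
\]

We differentiate \eqref{eq:formula}, in which $\kappa=0$, in time. By \eqref{eq:DR},
\[
\Leb{\omega_R*F}\I\le\sqrt b\,\Leb{E_0}\I+\Leb{F_0}\I+CA^CR^{-1}\le C
\]
if $R$ is large. So the first integral on the right of \eqref{eq:split} is at most $CR^2\E^{1/2}$.

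The field $\widetilde h$ is supported in $B(x_0,4R)$. It is obtained from $h$ by a Fourier multiplier which is bounded uniformly in $R$. So it obeys the same three bounds as $h$. Splitting its Fourier integral at $|\xi|=1/R$ and $|\xi|=R$, we get
\[
\Leb{\widetilde h}\I\le C\bigl(R^{-1}\Leb{\widetilde h}2+(\log R)^{1/2}\Leb{\nabla\widetilde h}2+R^{-1}\Leb{\Delta\widetilde h}2\bigr)\lesssim\log R .
\]
Now we use the Poisson equation once more:
\[
\int\rho|\widetilde h|^2=b\Leb{\widetilde h}2^2-\int E\cdot\nabla|\widetilde h|^2
\le CR^2\E+CA^CR\log R\le CR^2(1+\E)
\]
if $R$ is large. Therefore
\[
\Bigl|\int\widetilde h\cdot j\Bigr|\le\Leb{u\widetilde h}2\norm{\nabla u}_{L^2(B(x_0,4R))}\le CR^2(1+\E).
\]

We integrate \eqref{eq:en}, divide by $R^2$ and take the supremum over $x_0$. Since $\E(0)\le C$ uniformly in $R$, we obtain $\E(t)\le C+C\int_0^t(1+\E)\,d\tau$. Gronwall's lemma completes the proof.
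\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main2}]
Given $T\ge1$, let $A=2C_1e^{C_1T}$. Choose $R$ large, with $R\le CA^C$. By Remark \ref{rmk:restart}, the three quantities in \eqref{eq:boot} are continuous in time. At $t=0$ they are at most half of their bounds in \eqref{eq:boot}. By Lemmas \ref{lem:high} and \ref{lem:energy}, this remains true on any $[0,T']$ on which \eqref{eq:boot} holds. Hence \eqref{eq:boot} holds at every $t\le T$ in the interval of existence.

Lemma \ref{lem:high}, together with $\Leb u\I\lesssim R^2$ for the frequencies $M<N$, now gives $\norm{u(t)}_{Y^s}\le CA^C$. By \eqref{eq:st3}, $\Leb{E(t)}\I\le CA^C$. The same bound for $F=\d_tG+\nabla Z*\dv j$ follows from \eqref{eq:S} and \eqref{eq:DS1}. By Remark \ref{rmk:restart} the solution extends beyond $T$. Since $CA^C\le C'e^{C'T}$ and $T$ is arbitrary, the theorem follows.
\end{proof}

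\begin{proof}[Proof of Corollary \ref{cor:ap}]
The system \eqref{eq:S} is translation invariant, and its solution is bounded in $Y^s\times L^\I$ on each $[0,T]$. If two translates of $(u_0,E_0,F_0)$ are close in $L^\I$, then by interpolation they are close in $Y^{s-1}\times L^\I\times L^\I$. By \eqref{eq:diff}, the corresponding translates of $(a,v,G)(t)$ are close in $C_b^1\times L^\I\times L^\I$. So
\[
\rho=|a|^2,\qquad j=\Im(\overline a\nabla a)+v|a|^2,\qquad E=G-\nabla Z*|a|^2
\]
extend, at each time, to continuous functions on the hull of the data. The hull is a compact group whose dual is the group generated by the frequencies of the data. This proves the claim.
\end{proof}

\appendix
\section{The Poisson equation with a bounded field}\label{sec:Poisson}
Here we collect three ways of localizing $\Delta^{-1}$. Let $P$ be such that $E=-\nabla P$ and $\rho=b-\Delta P$ are bounded.

\subsection{Truncation in frequency}
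Let $Z_M$ be the kernel of the multiplier $(1-\theta(\xi/M))|\xi|^{-2}$. Summing over dyadic shells, we get $\Leb{Z_M}1\le CM^{-2}$ and $\Leb{\nabla Z_M}1\le CM^{-1}$. The multiplier is smooth and vanishes for $|\xi|\le M$. Hence, for any curl-free tempered field $F$,
\begin{equation}\label{eq:Z}
(1-S_M)P=Z_M*\rho,\qquad (1-S_M)F=-\nabla Z_M*\dv F .
\end{equation}

\subsection{Truncation in space}
For $r>0$ put
\[
k_r(x)=\theta(x/r)\frac x{2\pi|x|^2},\qquad
W_r(x)=\frac1{2\pi}\int_{|x|}^\I\theta(\tau e_1/r)\frac{d\tau}\tau,
\]
where $e_1=(1,0)$. Both are supported in $\{|x|\le2r\}$. We have $k_r=-\nabla W_r$ and $-\Delta W_r=\delta-\omega_r$. Since $k_r$ is odd, it follows that
\begin{equation}\label{eq:W}
P=\omega_r*P+W_r*(\rho-b),\qquad E=\omega_r*E+k_r*\rho .
\end{equation}
Similarly, a curl-free field $F$ satisfies $\Delta F=\nabla\dv F$, and so
\begin{equation}\label{eq:Wfield}
F=\omega_r*F+k_r*\dv F .
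\end{equation}
The operator $k_r*\dv$ has the symbol $(1-\widehat\omega(r\xi))\,\xi\otimes\xi/|\xi|^2$, where $\widehat\omega(\xi)=\int e^{-ix\cdot\xi}\omega\,dx$. This symbol is real, symmetric, even, and bounded uniformly in $r$.

\subsection{The operator $\D$}
For a Schwartz function $\zeta$, let $\Delta^{-1}\zeta=(2\pi)^{-1}\log|x|*\zeta$. Then $|\nabla^3\Delta^{-1}\zeta|\le C\Jbr x^{-3}$, with $C$ controlled by a Schwartz seminorm of $\zeta$. This bound is integrable. So, for a bounded matrix field $\Sigma$, the formula
\[
\zeta*\D\Sigma=\sum_{k,l}\bigl(\nabla\d_k\d_l\Delta^{-1}\zeta\bigr)*\Sigma_{kl}
\]
defines a tempered distribution $\D\Sigma$. It satisfies $\curl\D\Sigma=0$, $\dv\D\Sigma=\dv\dv\Sigma$ and $\D(f\,\mathrm{Id})=\nabla f$. For $\zeta=\omega_r$, scaling shows that the kernel is bounded by $Cr^{-3}\Jbr{x/r}^{-3}$. Hence
\begin{equation}\label{eq:Dr}
\Leb{\omega_r*\D\Sigma}\I\le Cr^{-1}\Leb\Sigma\I .
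\end{equation}

Now let $\Sigma=\Sigma^0-\frac14\Delta\rho\,\mathrm{Id}$. The second term contributes $-\frac14\nabla\Delta\rho$ to $\D\Sigma$. Therefore
\begin{equation}\label{eq:DS1}
\Leb{S_1\D\Sigma}\I\le C\bigl(\Leb{\Sigma^0}\I+\Leb\rho\I\bigr).
\end{equation}
For the tensor \eqref{eq:Sigma} we have $|\Sigma^0|\le C(|\nabla u|^2+|E|^2)$. Covering the plane by discs of radius $R$, we conclude that
\begin{equation}\label{eq:DR}
\Leb{\omega_R*\D\Sigma}\I\le CR^{-1}\bigl(\av{\nabla u}R^2+\av ER^2\bigr)+CR^{-3}\av uR^2 .
\end{equation}

\end{document}
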